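\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{Rigorous spin gap and temperature-dependent triplet band in the $S=1/2$ Heisenberg bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An inequality for random loops is used to study the singlet phase of the Heisenberg bilayer, the model proposed for BaCuSi$_2$O$_6$. We prove that the spectrum is gapped whenever the random phase approximation (RPA) predicts a gap. On the square lattice this is the range $|J_2|/J_1<1/4$, compared with the previously established $0\le J_2/J_1\le1/10$. The RPA gap is a lower bound on the true gap, exactly for ferromagnetic $J_2$ and up to a factor $2\sqrt2/3$ in general. For weak coupling we obtain the intensity, center and width of the triplet line, with errors uniform in temperature and system size. The thermal loss of dispersion is more than compensated by broadening.
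\end{abstract}

\maketitle

Networks of antiferromagnetic (AF) dimers are the simplest magnets in which a singlet ground state supports propagating excitations. In the bilayer compound BaCuSi$_2$O$_6$, Sasago, Uchinokura, Zheludev and Shirane found a triplet band that flattens on heating \cite{Sasago}. They fitted it with the random phase approximation (RPA), and proposed that the singlet ground state and the flattening both follow from a Heisenberg Hamiltonian with intra-dimer exchange $J_1$ and in-plane exchange $J_2$. The RPA for dimers \cite{Leuenberger} has since been supplemented by $1/z$ expansions \cite{Jensen} and low-temperature expansions \cite{James,Fauseweh}, which describe damping but come without error bounds. Much less has been proved. Perturbative stability theorems give a gap for sufficiently small $J_2/J_1$ \cite{Yarotsky}. The best explicit range known to us, $0\le J_2/J_1\le1/10$ on large even tori, was recently obtained by Grover from a finite-size test \cite{Grover}. It does not contain the effective couplings now assigned to BaCuSi$_2$O$_6$, $J_2/J_1\approx-0.11$ \cite{Allenspach}. For AF coupling, Monte Carlo calculations place the transition at $J_2/J_1\approx0.397$ \cite{Wang}.

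In this work we prove analytically that the gap survives up to the RPA instability, $|J_2|/J_1=1/4$, and we bound it from below in terms of the RPA gap. The argument holds on any unfrustrated lattice, and it bounds the correlations at every temperature. We then use it to determine the first three moments of the triplet line at weak coupling. The thermal factor used in Ref.~\cite{Sasago} proves to be exact for the center of the line at first order in $J_2$, but the line has a width of the same order, which the RPA omits.

We place $\mathcal N$ dimers $r$ on a finite connected graph and take
\begin{equation}
H=J_1\sum_r{\bf S}_{r1}\cdot{\bf S}_{r2}
+\sum_{\langle rr'\rangle}J_{rr'}\left({\bf S}_{r1}\cdot{\bf S}_{r'1}+{\bf S}_{r2}\cdot{\bf S}_{r'2}\right),
\label{H}
\end{equation}
with $J_1>0$ and $\hbar=k_B=1$. The two kinds of bond are called rungs and legs. Individual spins are labeled $x,y,w$, the exchange between two of them is $J_{xy}$, and $x'$ is the rung partner of $x$. We assume that there is no frustration: there are signs $\epsilon_x=\pm1$ with $\epsilon_x\epsilon_yJ_{xy}<0$ on every bond. Let
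\begin{equation}
W=\max_r\sum_{r'}|J_{rr'}|,\qquad \Delta_{\rm RPA}=\sqrt{J_1(J_1-W)} .
\end{equation}
The square lattice with $J_{rr'}=J_2$ is unfrustrated for either sign of $J_2$, and has $W=4|J_2|$.

Our main result is that \emph{for $W<J_1$ the ground state is a nondegenerate singlet, separated from all other states by a gap}
\begin{align}
\Delta&\ge\Delta_{\rm RPA}&&\text{if all legs are ferromagnetic},\label{gapF}\\
\Delta&\ge\min\{\Delta_{\rm RPA},\,J_1-\tfrac23W\}\ge\tfrac{2\sqrt2}{3}\Delta_{\rm RPA}&&\text{in general}.\label{gapA}
\end{align}
The minimum in Eq.~(\ref{gapA}) equals $\Delta_{\rm RPA}$ for $W\ge3J_1/4$.

There is a companion bound at every temperature $T=1/\beta$. Define staggered spins $\bs_x=2\epsilon_x{\bf S}_x$, fix a spin $o$, and let $G_{xo}(\tau)=\langle\sigma_x^3(\tau)\sigma_o^3\rangle$, where $X(\tau)=e^{\tau H}Xe^{-\tau H}$. Put $\rho=G_{o'o}(0)\le1$, and let $d(x,o)$ be the graph distance between the dimers containing $x$ and $o$. Then $G\ge0$, and for any $\mu\ge0$ such that $W_\mu=(2e^\mu-1)W<J_1$,
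\begin{equation}
\sum_xe^{\mu d(x,o)}\int_0^\beta G_{xo}(\tau)\,d\tau\le\frac{4\rho}{J_1-W_\mu},
\qquad
\sum_xe^{\mu d(x,o)}G_{xo}(0)\le\frac{13J_1}{J_1-W_\mu}.
\label{decay}
\end{equation}

To derive these results we use the spin equations of motion, which are usually closed by an approximate decoupling \cite{Kondo}. We close them by an inequality, in the spirit of the mean-field bounds of Aizenman and Simon for classical spins \cite{AS}. The inequality is found in the loop representation of T\'oth and of Aizenman and Nachtergaele \cite{Toth,AN}, which we first recall.

Up to a constant, $H=-\frac12\sum_{\langle xy\rangle}|J_{xy}|T_{xy}$ with $T_{xy}=(1+\bs_x\cdot\bs_y)/2$. After a rotation by $\pi$ about axis 2 on the sites with $\epsilon_x=-1$, $\sigma_x^a$ is the Pauli matrix $P^a$ if $\epsilon_x=1$ and its transpose if $\epsilon_x=-1$. Thus $T_{xy}$ is the exchange operator if $\epsilon_x=\epsilon_y$, and its partial transpose otherwise. In both cases its matrix elements are products of two Kronecker symbols. Each term in the time-ordered expansion of ${\rm Tr}\,e^{-\beta H}$ therefore joins the world lines into closed loops, and has a positive weight that includes a factor 2 per loop. We write $\E$ for the average with these weights. The loops are oriented forward in time where $\epsilon_x=1$ and backward where $\epsilon_x=-1$. A time-ordered spin correlation function is the average of a product over loops, each loop contributing one half of the trace of the Pauli matrices inserted on it. Matrices met later along the loop stand to the left. Similar rules are used for valence-bond states \cite{Beach}.

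Call the loop through the point $(o,0)$ \emph{marked}, and fix $0<\tau<\beta$. For spins at time $\tau$, let $m_x$ be the indicator that $x$ is on the marked loop, and $u_{xy}$ the indicator that $x$ and $y$ share an unmarked loop. Following the marked loop from $(o,0)$ orders the marked spins. Let $s_{xy}=1$ if both spins are marked and $x$ comes first, $s_{xy}=-1$ if both are marked and $y$ comes first, and $s_{xy}=0$ otherwise. For distinct spins define
\begin{equation}
K_{xy}=\tfrac i2(\bs_x\times\bs_y)^3,\qquad
C_{xyw}=\tfrac12[(\bs_x\times\bs_w)\times\bs_y]^3
=\tfrac12\sum_{a=1,2}(\sigma_w^3\sigma_x^a-\sigma_x^3\sigma_w^a)\sigma_y^a ,
\end{equation}
where superscripts denote components. Then
\begin{gather}
G_{xo}(\tau)=\E m_x,\qquad
\langle K_{xy}(\tau)\sigma_o^3\rangle=\E s_{xy},\qquad
\langle C_{xyw}(\tau)\sigma_o^3\rangle=\E c_{xyw},\label{dict}\\
c_{xyw}=m_wu_{xy}-m_xu_{wy}+s_{xw}(s_{yx}+s_{yw}).\label{c}
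\end{gather}
The first two identities follow from ${\rm tr}\,P^a=0$, $\frac12{\rm tr}\,P^aP^b=\delta_{ab}$ and $\frac12{\rm tr}\,P^1P^2P^3=i$. For the third, note that $\sigma_w^3\sigma_x^a\sigma_y^a$ with $a=1,2$ contributes in just two cases. If $w$ is marked and $x,y$ share an unmarked loop, it gives $1$. If all three are marked, it gives $-1$ when $w$ lies between the other two and $1$ otherwise. Subtracting the expression with $x$ and $w$ interchanged gives Eq.~(\ref{c}). Its last term equals $2$, $-2$ or $0$ according as the middle spin is $x$, $w$ or $y$. In particular $|c_{xyw}|\le2$ and $c_{xyw}\le2m_w$.

The equations of motion that we need are
\begin{align}
[H,\bs_x]&=-\tfrac i2\epsilon_x\sum_y|J_{xy}|\,\bs_x\times\bs_y,\label{eom1}\\
[H,K_{xx'}]&=-\tfrac12J_1(\sigma_x^3+\sigma_{x'}^3)+\tfrac12\sum_{r'}|J_{rr'}|\,(C_{xx'w}+C_{x'xw'}).\label{eom2}
\end{align}
In Eq.~(\ref{eom2}), $r=\{x,x'\}$ with $\epsilon_x=1$, and the neighbor $r'=\{w,w'\}$ is attached by the legs $xw$ and $x'w'$. The leg terms follow from Eq.~(\ref{eom1}) and the product rule. For the rung term, one commutator with $J_1{\bf S}_x\cdot{\bf S}_{x'}$ turns $\sigma_x^3+\sigma_{x'}^3$ into $-2J_1K_{xx'}$. Two commutators multiply it by $J_1^2$, because it connects only the singlet with the triplet. Put $n_r=m_x+m_{x'}$, $k_r=2s_{xx'}$ and $c_{rr'}=c_{xx'w}+c_{x'xw'}$. Equations (\ref{dict})--(\ref{eom2}) give
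\begin{align}
-\frac d{d\tau}\E m_x&=\epsilon_x\sum_y|J_{xy}|\,\E s_{xy},\label{dm}\\
-\frac d{d\tau}\E k_r&=\E\Big[J_1n_r-\sum_{r'}|J_{rr'}|\,c_{rr'}\Big].\label{dk}
\end{align}

At $T=0$ the RPA replaces $c_{rr'}$ by $n_{r'}$. The central observation is that, \emph{summed over the two rungs of a plaquette, this replacement is an upper bound in every loop configuration}:
\begin{equation}
Q\equiv c_{xx'w}+c_{x'xw'}+c_{ww'x}+c_{w'wx'}\le n_r+n_{r'}.
\label{key}
\end{equation}
More generally, with $t=|s_{xw}-s_{x'w'}|$ and $0\le\theta\le1$,
\begin{equation}
Q+2\theta t\le\kappa\,(n_r+n_{r'}),\qquad \kappa=\max\{1,\tfrac23(1+\theta)\}.
\label{key2}
\end{equation}
Equation (\ref{key}) is the case $\theta=0$. Each term of $Q$ omits a different corner of the plaquette, and vanishes unless one or three of its arguments are marked. We go through the possible numbers $n_r+n_{r'}$ of marked corners, the case of none being trivial.

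(i) With one marked corner, $t=0$. Only the term having that corner as its last argument can be positive, so $Q\le1$.

(ii) With two marked corners, the same reasoning gives $Q\le2$. We have $t=0$ unless they are the ends of a leg, say $x$ and $w$. In that case $t=1$, but the two terms that could be positive, $c_{xx'w}$ and $c_{ww'x}$, each have two marked arguments. They vanish, and $Q\le0$.

(iii) With three marked corners, only the term omitting the unmarked corner survives. Thus $Q\le2$ and $t=1$.

(iv) With four marked corners, a term is positive only if its first argument lies between the other two. This is impossible for the earliest and the latest corner, so $Q\le4$. Here $t$ is $0$ or $2$. If $t=2$ we may take $s_{xw}=1$ and $s_{x'w'}=-1$, since reversing the order leaves $Q$ unchanged. Equation (\ref{c}) then gives $Q=2(s_{x'x}+s_{ww'})$. If both signs were positive, the order would satisfy $x'<x<w<w'<x'$, which is absurd. Hence $Q\le0$ when $t=2$. Equation (\ref{key2}) holds in all cases.

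The correlation bounds now follow by integrating Eq.~(\ref{dk}). The boundary term is $2\langle[K_{xx'},\sigma_o^3]\rangle$. This commutator equals $\sigma_x^1\sigma_{x'}^1+\sigma_x^2\sigma_{x'}^2$ if $o\in r$ and vanishes otherwise. By rotation invariance,
\begin{equation}
\int_0^\beta\E\Big[J_1n_r-\sum_{r'}|J_{rr'}|\,c_{rr'}\Big]d\tau=4\rho\,{\bf 1}_{o\in r}.
\label{int}
\end{equation}
Let $f_r=e^{\mu d(r,o)}$. For neighbors with $f_r\ge f_{r'}$, Eq.~(\ref{key}) and $c_{rr'}\le2n_{r'}$ give
\[
f_rc_{rr'}+f_{r'}c_{r'r}\le f_{r'}(n_r+n_{r'})+2(f_r-f_{r'})n_{r'}\le(2e^\mu-1)(f_rn_r+f_{r'}n_{r'}).
\]
Multiplying Eq.~(\ref{int}) by $f_r$ and summing proves the first bound in Eq.~(\ref{decay}). Next, $|s_{xy}|\le m_x$ and $W<J_1$, so Eq.~(\ref{dm}) implies $G_{xo}(\tau)\ge e^{-2J_1\tau}G_{xo}(0)$. Therefore
\[
\int_0^\beta G_{xo}\,d\tau\ge\frac{1-e^{-1}}{2J_1}\min\{1,2\beta J_1\}\,G_{xo}(0).
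\]
Equation (\ref{int}) also gives $4\rho\le\beta(2J_1+4W)$, so that $\rho\le\min\{1,2\beta J_1\}$. The second bound follows because $8/(1-e^{-1})<13$.

We turn to the gap. The two sublattices have equal size, so by the Lieb--Mattis theorem the ground state $\psi$ is a nondegenerate singlet \cite{LM}. Moreover, after a rotation by $\pi$ about axis 3 on one sublattice, the lowest state in each sector of total $S^3$ has strictly positive components. Let $\Delta$ denote for now the lowest excitation energy with nonzero total spin. It is attained in the sector $S^3=1$. In the rotated basis $\sum_x\epsilon_xS_x^+\psi$ has positive components, so it overlaps the lowest state of that sector. By rotation invariance the spin-1 state $\sum_o\sigma_o^3\psi$ has a nonzero projection $\phi$ on the level $\Delta$, and it has none on lower levels.

Sum Eq.~(\ref{dict}) over $o$, let $\beta\to\infty$, multiply by $e^{\Delta\tau}$, and let $\tau\to\infty$. The correlation function of an operator $X$ tends to $\langle\psi|X|\phi\rangle$, and its derivative tends to $-\Delta$ times this value. We denote these limits by bars. They obey every linear inequality that holds in each loop configuration. Let $n=\sum_rn_r$, $k=\sum_rk_r$ and $c=\sum_{\langle rr'\rangle}|J_{rr'}|Q$. Then $\bar n=\|\phi\|^2>0$, and Eqs.~(\ref{dm}) and (\ref{dk}) become
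\begin{equation}
\Delta\bar n=J_1\bar k+\bar\ell,\qquad \Delta\bar k=J_1\bar n-\bar c,\qquad
\ell=\sum_{{\rm legs}\ xw}|J_{xw}|(\epsilon_x-\epsilon_w)s_{xw}.
\label{bars}
\end{equation}
We may assume $\theta=\Delta/J_1\le1$, since otherwise both gap bounds hold. Eliminating $\bar k$ gives
\begin{equation}
J_1(1-\theta^2)\,\bar n=\bar c-\theta\bar\ell .
\end{equation}
For ferromagnetic legs $\ell=0$, and $\bar c\le W\bar n$ by Eq.~(\ref{key}). This is Eq.~(\ref{gapF}). In general a plaquette contributes at most $2|J_{rr'}|t$ to $|\ell|$, so Eq.~(\ref{key2}) gives $J_1(1-\theta^2)\le\kappa W$. If $\theta\le1/2$ then $\kappa=1$ and $\Delta\ge\Delta_{\rm RPA}$. Otherwise, division by $1+\theta$ gives $\Delta\ge J_1-2W/3$. The last inequality in Eq.~(\ref{gapA}) is $1+2y^2\ge2\sqrt2\,y$ with $y=\Delta_{\rm RPA}/J_1$.

It remains to exclude excited singlets below $\Delta$. For this auxiliary step we use the Lee--Yang property, which has recently been used to bound gaps in nonzero field \cite{RT,BGLW}. Shift the energy of $\psi$ to zero, write $h\cdot\sigma=\sum_xh_x\sigma_x^3$, and consider
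\begin{equation}
\Phi(h,h')=\langle\psi|e^{h\cdot\sigma}e^{-\tau H}e^{h'\cdot\sigma}|\psi\rangle .
\end{equation}
This function has no zeros when all $h_x$ and $h'_x$ have positive real parts. The argument is that of Asano and of Suzuki and Fisher \cite{Asano,SF}. Attach a variable to each of the four indices of a Trotter factor $1+aT_{xy}$, $a>0$. Its matrix elements generate the polynomial $(1+uv)(1+u'v')+a(1+uv')(1+u'v)$. A zero in the open unit polydisc would make the cross ratio of $u,u',-1/v,-1/v'$ negative. These points would then lie on a circle, alternately inside and outside the unit disc, which is impossible. Summing over a shared index replaces $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'$ by $\alpha_0+\alpha_3z$, and Asano's lemma states that this preserves the absence of zeros in the polydisc. We set the variables on two time slices equal to $e^{-2h_x}$ and $e^{-2h'_x}$, let the others tend to 1, and take the Trotter and $\beta\to\infty$ limits of the normalized trace. Hurwitz's theorem gives the claim, since $\Phi(0,0)=1$.

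As a function of one $h_x$, $\Phi=e^{h_x}\Phi_++e^{-h_x}\Phi_-$. The absence of zeros means $|\Phi_-|\le|\Phi_+|$, and hence ${\rm Re}\,\partial_{h_x}\ln\Phi\ge0$. By continuity this also holds for imaginary $h$ wherever $\Phi\ne0$. Suppose that the first excited level has energy $\delta<\Delta$. It then has an orthonormal basis of real singlets $\phi_j$. Near $h=0$ define
\[
F(h)=\langle\psi|e^{h\cdot\sigma}|\psi\rangle,\qquad g_j(h)=\langle\phi_j|e^{h\cdot\sigma}|\psi\rangle/F(h).
\]
These functions are real for real $h$, and they are even because singlets are rotation invariant. We have $g_j(0)=0$. The $g_j$ are linearly independent, because no component of $\psi$ in the sector $S^3=0$ vanishes. For small fields and large $\tau$,
\[
\partial_{h_x}\ln\Phi=\partial_x\ln F(h)+e^{-\delta\tau}\sum_j\partial_xg_j(h)\,g_j(h')+o(e^{-\delta\tau}).
\]
Take $h$ imaginary and all ${\rm Re}\,h'_y>0$. The first term is imaginary, so the sum has nonnegative real part. The sum is odd in $h$, so its real part is zero. Being analytic in $h'$, it is then constant in $h'$, and it vanishes at $h'=0$. Linear independence now gives $\partial_xg_j=0$ for all $x$ and $j$. Thus $g_j\equiv0$, a contradiction. This completes the proof of Eqs.~(\ref{gapF}) and (\ref{gapA}).

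The condition $W<J_1$ cannot be replaced by $W<aJ_1$ with $a>1$ on general graphs. Take the complete graph with $J_{rr'}=-W/(\mathcal N-1)$, and let ${\bf S}_1,{\bf S}_2$ be the total spins of the layers. Up to a constant the leg energy is $-W({\bf S}_1^2+{\bf S}_2^2)/[2(\mathcal N-1)]$. In a singlet, ${\bf S}_1^2+{\bf S}_2^2={\bf L}^2/2$ with ${\bf L}={\bf S}_1-{\bf S}_2$. Compare $\psi$ with the product state in which each dimer has singlet amplitude $\cos\varphi$ and $S^3=0$ triplet amplitude $\sin\varphi$. The variational principle gives
\[
\frac{W\langle{\bf L}^2\rangle}{4(\mathcal N-1)}\ge\mathcal N\sin^2\varphi\,(W\cos^2\varphi-J_1).
\]
For $W>J_1$, $\langle{\bf L}^2\rangle$ is thus of order $\mathcal N^2$. Since $\langle[L^3,[H,L^3]]\rangle\le2J_1\mathcal N$, the state $L^3\psi$ has excitation energy $O(1/\mathcal N)$.

The method also tolerates unequal rungs $J_{1r}$ and additional bonds that do not form plaquettes, such as those between bilayers, provided that there is no frustration. Let the additional bonds have total strength at most $W'$ per spin. Their terms in Eq.~(\ref{dk}) are bounded using $c_{xyw}\le2m_w$. Together with $k\le n$ this gives $\Delta\ge\min_r(J_{1r}-\sum_{r'}|J_{rr'}|)-2W'$.

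With the correlations under control, we can treat the temperature dependence of the band. Take a periodic square lattice of even side at least 4, with $J_{rr'}=J_2$ and $\lambda=|J_2|/J_1$. For a local operator $X$ with translates $X_r$, write $X_{\bf q}=\mathcal N^{-1/2}\sum_re^{i{\bf q}\cdot r}X_r$. The gap excitation appears in the dynamic structure factor of $L=S^3_{01}-S^3_{02}$,
\[
S({\bf q},\omega)=\sum_{m,n}p_m|\langle n|L_{\bf q}|m\rangle|^2\,\delta(\omega-E_n+E_m),
\]
where $p_m$ are the Gibbs weights. Let $I_{\bf q}$, $\omega_{\bf q}$ and $\Gamma_{\bf q}^2$ be its weight, mean and variance in the window $|\omega-J_1|\le J_1/2$. An isolated dimer has singlet population $p_s=1/(1+3e^{-\beta J_1})$, and population $p_t=e^{-\beta J_1}p_s$ in each triplet state. Put $R=p_s-p_t=1-4p_t$ and $\gamma_{\bf q}=\cos q_x+\cos q_y$. We shall show that, as $\lambda\to0$,
\begin{align}
I_{\bf q}&=p_s+O(\lambda),\label{m0}\\
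\omega_{\bf q}&=J_1+J_2R\,\gamma_{\bf q}+O(\lambda^2J_1),\label{m1}\\
\Gamma_{\bf q}^2&=J_2^2\,(1-R)\left(2+R-\tfrac12\gamma_{\bf q}\right)+O(\lambda^3J_1^2),\label{m2}
\end{align}
\emph{with error constants independent of $T$, ${\bf q}$ and $\mathcal N$}. The calculation follows Van Vleck's method of moments \cite{VanVleck}. Its two usual approximations, the use of a product state and the neglect of nonsecular terms, will both be justified. We set $J_1=1$ and write $H=H_0+J_2V$. We denote the singlet by $|s\rangle$, the Cartesian triplets by $|a\rangle$ with $a=1,2,3$, and $|\alpha\rangle\langle\alpha'|$ by $e_{\alpha\alpha'}$. Then $L=A+B$, with $A=e_{3s}$ and $B=e_{s3}$.

First we compare local averages with the averages $\langle\cdot\rangle_0$ for isolated dimers. The function $f(\omega)=1/(1+e^{-\beta\omega})$ satisfies $|f(\omega)-f(1)|\le2|\omega-1|$ for every $\beta$. Indeed $0\le f\le1$, and $f'\le\beta e^{-\beta/2}<1$ for $\omega\ge1/2$. Since $p_m=(p_m+p_n)f(E_n-E_m)$, the Cauchy--Schwarz inequality gives, in terms of operator norms,
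\begin{equation}
\big|\langle YX\rangle-f(1)\langle YX+XY\rangle\big|\le4\,\|Y\|\,\big\|[H,X]-X\big\| .
\end{equation}
For $X=e_{as}$ on one dimer the last norm is $O(\lambda)$. Let $U$ act on the other dimers, with $\|U\|\le1$. The choices $Y=e_{sb}U$ and $Y=e_{ss}U$, together with $f(1)\ge1/2$, give
\[
\langle e_{ab}U\rangle=\delta_{ab}e^{-\beta}\langle e_{ss}U\rangle+O(\lambda),\qquad\langle e_{as}U\rangle=O(\lambda).
\]
As the four diagonal $e_{\alpha\alpha}$ sum to one, $\langle e_{\alpha\alpha'}U\rangle=\langle e_{\alpha\alpha'}\rangle_0\langle U\rangle+O(\lambda)$. By iteration, $\langle X\rangle=\langle X\rangle_0+O(\lambda)$ for any $X$ of bounded norm on a bounded number of dimers.

Next we pass to Fourier sums. Call a local operator odd if it changes sign under the global rotation by $\pi$ about axis 1. Both $A$ and $B$ are odd. Each Pauli string in an odd operator has an odd number of factors $\sigma^2,\sigma^3$. Two such strings with disjoint supports contribute nothing unless a loop meets both supports, since otherwise some loop carries an odd number of these factors and has zero trace. The correlation of two odd operators with disjoint supports is therefore at most a constant times the sum of $G_{xy}(0)$ over $x$ and $y$ in the two supports. For $\lambda\le1/16$ choose $e^\mu=1/(16\lambda)$ in Eq.~(\ref{decay}). Then $W_\mu\le1/2$, and the sum of $G_{xo}(0)$ over all $x$ outside the dimer of $o$ is $O(\lambda)$. Overlapping supports are covered by the previous paragraph. Hence, for odd local $X$ and $Y$,
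\begin{equation}
\langle (X_{\bf q})^\dagger Y_{\bf q}\rangle=\langle (X_{\bf q})^\dagger Y_{\bf q}\rangle_0+O(\lambda).
\label{fourier}
\end{equation}

Now regard operators as vectors with scalar product $\langle X^\dagger Y\rangle$. The estimates in this paragraph refer to the corresponding norm. The map $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $S({\bf q},\omega)$ is its spectral measure in the vector $L_{\bf q}$. Let $\Pi$ be its spectral projection on $[1/2,3/2]$. Every odd local operator is a sum of odd local parts $Z$ with $[H_0,Z]=\nu Z$, where the integer $\nu$ is the change in triplet number. For such a part Eq.~(\ref{fourier}) gives
\[
(\mathcal L-\nu)Z_{\bf q}=J_2[V,Z]_{\bf q}=O(\lambda).
\]
It follows that $\Pi Z_{\bf q}=\delta_{\nu1}Z_{\bf q}+O(\lambda)$. Also $(\mathcal L-1)\Pi Z_{\bf q}=O(\lambda)$, because $|\omega-1|\le|\omega-\nu|$ in the window. Let $D$ be the $\nu=1$ part of $[V,A]$. Applying these two estimates to the parts of $[V,A]$ and $[V,B]$, we find
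\begin{align*}
(\mathcal L-1)\Pi A_{\bf q}&=J_2\Pi[V,A]_{\bf q}=J_2D_{\bf q}+O(\lambda^2),\\
(\mathcal L-1)\Pi B_{\bf q}&=J_2(\mathcal L+1)^{-1}(\mathcal L-1)\Pi[V,B]_{\bf q}=O(\lambda^2),
\end{align*}
where the inverse is taken on the range of $\Pi$. Therefore
\begin{equation}
\Pi L_{\bf q}=A_{\bf q}+O(\lambda),\qquad(\mathcal L-1)\Pi L_{\bf q}=J_2D_{\bf q}+O(\lambda^2).
\label{vectors}
\end{equation}
The zeroth, first and second moments of the line about $\omega=1$ are the three scalar products of these two vectors. By Eq.~(\ref{fourier}) they can be evaluated for isolated dimers, to the accuracy claimed.

Only the part of $V$ that conserves the triplet number contributes to $D$. For a pair of neighboring dimers it is
\[
\tfrac12\sum_a(e_{as}\otimes e_{sa}+e_{sa}\otimes e_{as})+\tfrac12\sum_{a,b}e_{ab}\otimes(e_{ba}-e_{ab}).
\]
We commute this with $A_{\bf q}$ and label each term by the dimer $r$ on which a triplet is created. With $\eta$ running over the four nearest-neighbor vectors, the result is
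\begin{align}
D_{\bf q}=R\gamma_{\bf q}A_{\bf q}+\frac1{2\sqrt{\mathcal N}}\sum_{r,\eta}e^{i{\bf q}\cdot r}\Big\{&e^{i{\bf q}\cdot\eta}(e_{3s})_r\,(e_{ss}-e_{33}-R)_{r+\eta}\nonumber\\
&+\sum_{b=1,2}(e_{bs})_r\left[(1-e^{i{\bf q}\cdot\eta})e_{3b}-e_{b3}\right]_{r+\eta}\Big\}.
\end{align}
The factors on $r+\eta$ conserve the triplet number and have zero mean. For isolated dimers, the terms of the sum are thus orthogonal to one another and to $A_{\bf q}$. The squared norm of $A_{\bf q}$ is $p_s$, which gives Eqs.~(\ref{m0}) and (\ref{m1}). The squared norm of $D_{\bf q}-R\gamma_{\bf q}A_{\bf q}$, divided by $p_s$, is
\[
\tfrac14\sum_\eta\left[p_s+p_t-R^2+2p_t\left(1+|1-e^{i{\bf q}\cdot\eta}|^2\right)\right]=(1-R)\left(2+R-\tfrac12\gamma_{\bf q}\right).
\]
This proves Eq.~(\ref{m2}).

Equation (\ref{m1}) agrees to first order with the RPA form $\omega_{\bf q}^2=J_1^2+2J_1J_2R\gamma_{\bf q}$, and so establishes the thermal flattening proposed in Ref.~\cite{Sasago} as a property of the Hamiltonian (\ref{H}). Equation (\ref{m2}) changes its interpretation. To leading order, the zone average of $(\omega_{\bf q}-J_1)^2+\Gamma_{\bf q}^2$ is $J_2^2(2-R)$. Thus \emph{the root-mean-square spread of the whole band grows by a factor $\sqrt2$ on heating, even as its dispersion disappears}. To the same order, the width exceeds the remaining half-bandwidth $2|J_2|R$ at every wave vector once $R<1/\sqrt5$, that is, for $T\gtrsim0.7J_1$.

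The three inequivalent bilayers of BaCuSi$_2$O$_6$ have effective couplings with $W/J_1$ between $0.42$ and $0.47$ \cite{Allenspach}, well inside our range. For the lowest mode, $J_1=4.275$~meV and $J_2=-0.480$~meV, and Eq.~(\ref{gapF}) gives $\Delta\ge3.17$~meV for a single bilayer. If the same effective exchange is carried by AF diagonal bonds, interchanging the two spins on alternate dimers restores the form (\ref{H}), and Eq.~(\ref{gapA}) gives $\Delta\ge2.99$~meV. The leading term of Eq.~(\ref{m2}) gives high-temperature widths from $0.48$ to $0.83$~meV across the zone. No appreciable broadening was reported in Ref.~\cite{Sasago}, where the peaks were close to the resolution limit. A variance does not fix the width at half maximum, so a test requires a measurement that includes the wings of the line.

These results have limits. They do not cover competing leg and diagonal exchanges, and on the square lattice they leave open the interval from $J_2/J_1=1/4$ to the numerical critical point. Equations (\ref{gapF})--(\ref{decay}) are explicit, whereas Eqs.~(\ref{m0})--(\ref{m2}) are asymptotic and we have not evaluated their error constants.

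In summary, the unfrustrated $S=1/2$ Heisenberg bilayer is gapped for all $W<J_1$, with a gap of at least $94\%$ of the RPA value. At weak coupling its triplet band flattens according to the RPA thermal factor and acquires the width given by Eq.~(\ref{m2}).

\end{document}
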